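\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sph}{{\mathbb S^{d-1}}}
\newcommand{\paO}{{\partial\Omega}}
\newcommand{\E}{\mathcal E}
\newcommand{\Per}{\mathcal P}

\title[Poincar\'e inequalities for the Gauss map]{A short proof of the sharp Poincar\'e inequalities for the Gauss map on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mas proved that, among bounded Lipschitz open sets in $\R^d$ of given perimeter, balls are the only minimizers of the $s=0$ Gagliardo seminorm of the unit normal with exponent $p=1$ or $p=2$. We give one short proof for both exponents, including the case of equality. It rests on the area formula for the radial projection from a boundary point. The same argument covers every $p\in[1,4]$.
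\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let $\Omega\subset\R^d$ be a nonempty bounded open set with Lipschitz boundary, not necessarily connected. We write $\sigma$ for surface measure, both on $\paO$ and on $\sph$, and $\nu$ for the outward unit normal to $\Omega$. This note concerns the quantities
\[
\E_p(\Omega):=\int_\paO\!\int_\paO\frac{|\nu(x)-\nu(y)|^p}{|x-y|^{d-1}}\,d\sigma(x)\,d\sigma(y)\in[0,+\infty]
\quad\text{and}\quad
\Per(\Omega):=\sigma(\paO).
\]
The first is the value at $s=0$ of the Gagliardo energy
\[
[\nu]^p_{W^{s,p}(\paO)}:=\int_\paO\!\int_\paO\frac{|\nu(x)-\nu(y)|^p}{|x-y|^{d-1+sp}}\,d\sigma(x)\,d\sigma(y).
\]

Mas \cite[Theorem 1.1]{Mas} found the minimum of $\E_p/\Per$ for $p=1$ and $p=2$, and showed that only balls attain it. Our aim is a simpler proof of his theorem. Since a few more lines give an interval of exponents, we state it in the following form, where
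\[
m_p:=\int_{\{\omega\in\sph:\,\omega_d>0\}}\omega_d^{p-1}\,d\sigma(\omega).
\]

\begin{theorem}\label{thm:main}
For $1\leq p\leq4$, every nonempty bounded open set $\Omega\subset\R^d$ with Lipschitz boundary satisfies
\begin{equation}\label{eq:main}
\E_p(\Omega)\geq 2^p\,m_p\,\Per(\Omega),
\end{equation}
with equality if and only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}
The constant $m_1=\frac12|\sph|$ is the area of a hemisphere, and $m_2=|\mathbb S^{d-2}|/(d-1)$ is the measure of its vertical projection, the unit ball of $\R^{d-1}$. Hence the cases $p=1$ and $p=2$ of \eqref{eq:main} are exactly the inequalities of \cite{Mas}:
\[
\E_1(\Omega)\geq|\sph|\,\Per(\Omega)
\quad\text{and}\quad
\E_2(\Omega)\geq\frac{4|\mathbb S^{d-2}|}{d-1}\,\Per(\Omega).
\]
Sharp bounds for the other exponents are asked for in \cite[Section 4]{Mas}.
\end{remark}

The note has two more sections. Section~\ref{s:app} records what the additional exponents give for $s>0$, and shows that some restriction on $p$ is needed. Section~\ref{s:proof}, which can be read on its own, contains the proof of Theorem~\ref{thm:main}.

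We close the introduction with the earlier work. For $p=2$, the proof in \cite{Mas} builds a one-parameter family of functionals from Bessel potentials, shows that it is monotone, and computes its two limits with the help of asymptotic results for nonlocal perimeters. For $p=1$, it uses an argument credited there to Cozzi and Csat\'o for $C^2$ domains: project $\nu(x)-\nu(y)$ on the chord, symmetrize in $x$ and $y$, and apply Gauss' law for the double layer potential as a principal value. Both equality cases are settled there by a $C^1$ regularity theorem and a characterization of balls by reflections. We borrow the projection on the chord and the symmetrization, and need none of the other tools.

Our key estimate, Lemma~\ref{lem:key}, is a variant of known results in integral geometry. With $a$ and $b$ as in \eqref{eq:ab} below, Steinerberger \cite{Steinerberger} proved the sharp lower bound for the double integral of $|ab|\,|x-y|^{1-d}$ in terms of the perimeter. Bushling \cite{Bushling} turned it into an identity by removing the absolute value. He used the radial projection, together with a cancellation of signs along lines which comes from the slicing of $BV$ functions. Dohmen and von der Mosel \cite{DM} extended the bound to $|a||b|^{p-1}|x-y|^{1-d}$, noted that the radial projection covers the inward hemisphere, and applied this to tangent-point energies. The use of the radial projection is therefore not new. What we add is the observation that the pairs with $a,b\geq0$ already account for the sharp constant, and that on these pairs the integrand of $\E_p$ dominates a symmetrized kernel of this type. All integrands are then nonnegative, and no cancellation has to be justified. For the case of equality we adapt the classical argument by which a dilatation of affine space is determined by the images of two points; see \cite[Chapter II]{Artin}.

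\section{An application to fractional smoothness}\label{s:app}

The exponent $p=d-1$ lies in the range of Theorem~\ref{thm:main} when $d\leq5$. The H\"older argument of \cite[Corollary 4.3]{Mas}, where the next result is obtained for $d=2,3$, thus reaches two more dimensions.

\begin{corollary}
If $2\leq d\leq5$, $q>d-1$, and $\Omega$ is as in Theorem~\ref{thm:main}, then
\[
[\nu]_{W^{1-(d-1)/q,\,q}(\paO)}\geq|\sph|^{\frac1{d-1}}\,\Per(\Omega)^{\frac2q-\frac1{d-1}},
\]
with equality if and only if $\Omega$ is a ball.
\end{corollary}

\begin{proof}
The left hand side is the norm of $k(x,y):=|\nu(x)-\nu(y)|/|x-y|$ in $L^q(\sigma\times\sigma)$. On the unit sphere $k=1$, so the equality case of \eqref{eq:main} gives $2^{d-1}m_{d-1}=|\sph|$. By \eqref{eq:main} and H\"older's inequality,
\[
\big(|\sph|\,\Per(\Omega)\big)^{\frac1{d-1}}\leq\|k\|_{L^{d-1}}\leq\|k\|_{L^q}\,\Per(\Omega)^{\frac2{d-1}-\frac2q}.
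\]
The first step is an equality exactly for balls. For balls so is the second, as $k$ is constant.
\end{proof}

\begin{remark}
Inequality \eqref{eq:main} cannot hold for all $p>0$. For an equilateral triangle $T\subset\R^2$ we have $\E_p(T)=3^{p/2}C$, where $C$ is independent of $p$ and is finite because $(s^2-st+t^2)^{-1/2}$ is integrable on $(0,1)^2$. However, for $d=2$ the constant $2^pm_p=2^p\int_0^\pi\sin^{p-1}\theta\,d\theta$ tends to $+\infty$ as $p\downarrow0$, and its $p$-th root tends to $2>\sqrt3$ as $p\uparrow+\infty$. So \eqref{eq:main} fails in the plane for small and for large $p$. We do not know the exact range in which it holds.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{s:proof}

The idea is that, seen from one of its points, $\paO$ fills at least a hemisphere of directions, because every ray that enters $\Omega$ has to leave it. Section~\ref{ss:key} writes this as an integral inequality, and Section~\ref{ss:ineq} compares that integral with $\E_p(\Omega)$. Equality forces $\nu(x)-\nu(y)$ to be parallel to $x-y$, and Section~\ref{ss:equality} deduces from this that $\Omega$ is a ball.

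We first fix the notation. Near each boundary point, $\Omega$ is the region on one side of the graph of a Lipschitz function. In particular, the support of $\sigma$ is all of $\paO$. By Rademacher's theorem, there is a Borel set $\Sigma\subset\paO$ of full measure at each point of which such a graph is differentiable. The definition of the derivative shows that, for $z\in\Sigma$ and $\omega\in\sph$,
\begin{equation}\label{eq:cross}
\omega\cdot\nu(z)<0
\quad\Longrightarrow\quad
z+t\omega\in\Omega\ \text{ and }\ z-t\omega\notin\Omega\ \text{ for all small }t>0.
\end{equation}
We set $\nu:=0$ on $\paO\setminus\Sigma$. This changes no integral, and makes \eqref{eq:cross} true for every $z\in\paO$.

For distinct points $x,y\in\paO$, put
\begin{equation}\label{eq:ab}
u:=\frac{x-y}{|x-y|},\qquad a:=\nu(x)\cdot u,\qquad b:=-\nu(y)\cdot u,
\end{equation}
and let $A$ be the Borel set of pairs $(x,y)$ for which $a\geq0$ and $b\geq0$. Exchanging $x$ and $y$ exchanges $a$ and $b$, so $A$ is symmetric. We use the convention $0^0=1$.

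\subsection{The key inequality for the radial projection}\label{ss:key}

We will use the area formula \cite[3.2.20]{Federer} in the following form. If $E\subset\paO$ is a Borel set, $F$ is a $C^1$ map from a neighborhood of $E$ in $\R^d$ to $\sph$, and $g\geq0$ is a Borel function on $\sph$, then
\begin{equation}\label{eq:area}
\int_E g(F(x))\,JF(x)\,d\sigma(x)=\int_\sph g(\omega)\,\#\{x\in E:F(x)=\omega\}\,d\sigma(\omega).
\end{equation}
Here $JF(x)$ is the Jacobian of $DF(x)$ restricted to the tangent plane $\nu(x)^\perp$, defined for $x\in\Sigma$. (The formula is usually stated for Lipschitz maps. To get \eqref{eq:area}, split $E$ into countably many pieces on which $F$ is Lipschitz.)

\begin{lemma}\label{lem:key}
Let $p\geq1$, $y\in\Sigma$, and $A_y:=\{x:(x,y)\in A\}$. Then
\[
\int_{A_y}\frac{a\,b^{p-1}}{|x-y|^{d-1}}\,d\sigma(x)\geq m_p,
\]
and equality holds if $\Omega$ is a ball.
\end{lemma}

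\begin{proof}
Let $F(x):=(x-y)/|x-y|$. The differential $DF(x)$ is $|x-y|^{-1}$ times the orthogonal projection onto $u^\perp$, and this projection multiplies areas in $\nu(x)^\perp$ by $|\nu(x)\cdot u|$. Thus $JF(x)=a\,|x-y|^{1-d}$ for a.e.\ $x\in A_y$. Since $b=|F(x)\cdot\nu(y)|$ on $A_y$, formula \eqref{eq:area} gives
\[
\int_{A_y}\frac{a\,b^{p-1}}{|x-y|^{d-1}}\,d\sigma(x)=\int_\sph|\omega\cdot\nu(y)|^{p-1}N(\omega)\,d\sigma(\omega),
\]
where $N(\omega)$ is the number of points of $A_y$ on the ray $\{y+t\omega:t>0\}$. Consider the hemisphere $H:=\{\omega\in\sph:\omega\cdot\nu(y)<0\}$. If $\Omega$ is a ball, then $N=\chi_H$ and the right hand side equals $m_p$. It remains to show that $N\geq1$ on $H$ for every $\Omega$.

Let $\omega\in H$. By \eqref{eq:cross} the ray starts inside $\Omega$. As $\Omega$ is bounded, the ray has a first point $x\neq y$ on $\paO$. For this point $u=\omega$, so $b>0$. Moreover $x-t\omega\in\Omega$ for small $t>0$, so \eqref{eq:cross} with $z=x$ rules out $a<0$. Hence $x\in A_y$.
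\end{proof}

\subsection{Proof of the inequality}\label{ss:ineq}

For all $a,b\geq0$ and $1\leq p\leq4$,
\begin{equation}\label{eq:elem}
(a+b)^p\geq2^{p-1}\big(a\,b^{p-1}+a^{p-1}b\big).
\end{equation}
For $p=1$ this is an identity, and for $p=2$ it reads $(a+b)^2\geq4ab$. These two cases suffice for the theorem of Mas. For the other exponents the case $ab=0$ is trivial, so by homogeneity we may take $a=1+t$ and $b=1-t$ with $|t|<1$. Then $p\mapsto ab^{p-1}+a^{p-1}b$ is convex, equals $2$ at $p=1$, and equals $2(1-t^4)$ at $p=4$. It is therefore at most $2$ on $[1,4]$, which is \eqref{eq:elem}.

By \eqref{eq:ab}, we have $|\nu(x)-\nu(y)|\geq(\nu(x)-\nu(y))\cdot u=a+b$. Using in turn this bound, \eqref{eq:elem} with the symmetry of $A$, and Lemma~\ref{lem:key}, we obtain
\begin{equation}\label{eq:chain}
\begin{split}
\E_p(\Omega)&\geq\iint_A\frac{(a+b)^p}{|x-y|^{d-1}}\,d\sigma(x)\,d\sigma(y)\\
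&\geq2^p\iint_A\frac{a\,b^{p-1}}{|x-y|^{d-1}}\,d\sigma(x)\,d\sigma(y)\geq2^p\,m_p\,\Per(\Omega).
\end{split}
\end{equation}
This proves \eqref{eq:main}.

\subsection{The case of equality}\label{ss:equality}

If $\Omega$ is a ball of radius $R$, then $\nu(x)-\nu(y)=(x-y)/R$ and $a=b=|x-y|/(2R)$ for all $x\neq y$. So the first two steps in \eqref{eq:chain} are equalities, and the third is one by Lemma~\ref{lem:key}.

Conversely, suppose that equality holds in \eqref{eq:main}. Then $0<\E_p(\Omega)<+\infty$ and the first step in \eqref{eq:chain} is an equality. This means that $|\nu(x)-\nu(y)|=(\nu(x)-\nu(y))\cdot u$ a.e.\ on $A$, and $\nu(x)=\nu(y)$ a.e.\ outside $A$. Hence, for almost every pair $(x,y)$,
\begin{equation}\label{eq:parallel}
\nu(x)-\nu(y)\ \text{ is a scalar multiple of }\ x-y.
\end{equation}
The support of $\sigma$ is the boundary of a nonempty bounded open set, so it lies in no line. Non-collinear triples thus have positive measure in $(\paO)^3$. By Fubini's theorem we can fix non-collinear points $y_1,y_2,y_3\in\paO$ such that \eqref{eq:parallel} holds for all pairs $(y_i,y_j)$ and, for a.e.\ $x$, for the three pairs $(x,y_i)$.

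Write $\nu(y_2)-\nu(y_1)=\lambda(y_2-y_1)$ with $\lambda\in\R$, and set
\[
f(x):=\nu(x)-\nu(y_1)-\lambda(x-y_1).
\]
Then $f(y_1)=f(y_2)=0$, and $f$ has property \eqref{eq:parallel} for the same pairs as $\nu$. The vector $f(y_3)$ is a multiple of both $y_3-y_1$ and $y_3-y_2$, so it is zero. Consequently, for a.e.\ $x$, the vector $f(x)$ is a multiple of each of $x-y_1$, $x-y_2$, $x-y_3$. It must vanish, since otherwise the three points $y_i$ would lie on the line $x+\R f(x)$.

Thus $f=0$ a.e. Since $\E_p(\Omega)>0$, the normal is not a.e.\ constant, so $\lambda\neq0$ and $\nu(x)=\lambda(x-x_0)$ a.e.\ for some $x_0\in\R^d$. Taking norms, $|x-x_0|=1/|\lambda|$ a.e.\ on $\paO$, and hence on the whole support of $\sigma$. That is, $\paO\subset\partial B$ for an open ball $B$. The connected sets $B$ and $\R^d\setminus\overline B$ do not meet $\paO$, so each is either contained in $\Omega$ or disjoint from it. As $\Omega$ is bounded and open, $\Omega\subset B$. As it is nonempty, $\Omega=B$. \qed

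\begin{remark}
For $p=2$ the symmetrization is not needed, and the argument gives
\[
\int_\paO\frac{|\nu(x)-\nu(y)|^2}{|x-y|^{d-1}}\,d\sigma(x)\geq\frac{4|\mathbb S^{d-2}|}{d-1}
\quad\text{for every }y\in\Sigma.
\]
Once one notices that $|\nu(x)-\nu(y)|^2\geq4ab$, this can also be deduced, for a.e.\ $y$, from the identity in \cite{Bushling}. A sharp estimate for the variation of the normal at a $C^2$ boundary point of a set in $\R^3$ appears in \cite[Lemma 3.3]{Gamow}. We have not compared the two estimates, and claim no priority for the pointwise bound.
\end{remark}

\end{document}
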